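\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}
\theoremstyle{remark}
\newtheorem{remark}[thm]{REMARK}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\MN}{\mathcal{M}_N(\C)}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\HS}{\widehat{\mathfrak{H}}_{\mathcal{S}}}
\newcommand{\HSp}{\widehat{\mathfrak{H}}_{\mathcal{S}}^{\perp}}

\begin{document}

\title[KMS self-adjoint generators]{A short proof of the structure theorem for
KMS self-adjoint quantum Markov generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

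\begin{abstract}
We give a short, self-contained proof of the theorem of Amorim and Carlen that
parameterizes the KMS self-adjoint quantum Markov generators on a matrix algebra and
determines their order and their extreme rays. The symmetry is used on the semigroup,
before differentiating. As a result, neither the Lindblad form nor any uniqueness theorem
for it is needed.
\end{abstract}

\maketitle

\centerline{Keywords: quantum Markov semigroup, complete positivity, detailed balance.}

\section{Introduction}

\subsection{Setting and notation}

Fix $N\geq 2$ and a positive definite matrix $\sigma$ of unit trace in the algebra $\MN$ of
complex $N\times N$ matrices. Put $\rho:=\sigma^{1/2}$. The {\em Kubo--Martin--Schwinger}
(KMS) inner product is
\[
\langle B,A\rangle_{KMS}=\tr[B^*\rho A\rho]\ .
\]
By a {\em map} we mean a complex linear operator on $\MN$. We write $I$ for the identity
map and $\one$ for the identity matrix. The completely positive maps form a closed convex
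cone $CP$, which is stable under composition. The set $QMS$ of {\em quantum Markov
semigroup generators} consists of the maps $\cL$ such that $\cL(\one)=0$ and
$e^{t\cL}\in CP$ for all $t\geq0$. The KMS self-adjoint elements of these two sets form
$CP_{KMS}$ and $QMS_{KMS}$. A non-zero element $x$ of a convex cone is {\em extremal} if
$x=y+z$, with $y$ and $z$ in the cone, forces $y$ to be a non-negative multiple of $x$.

Let $e_1,\dots,e_N$ be the standard basis of $\C^N$, and let
$E_{i,j}:=|e_i\rangle\langle e_j|$. The maps form a Hilbert space
$\widehat{\mathfrak{H}}$ under the normalized Hilbert--Schmidt inner product
\[
\langle\Psi,\Phi\rangle_{\widehat{\mathfrak{H}}}
=\frac1{N^2}\sum_{i,j=1}^N\tr[\Psi(E_{i,j})^*\Phi(E_{i,j})]\ .
\]
Following \cite{AC21}, we write $\HS$ for the subspace of maps $A\mapsto XA+AY$ with
$X,Y\in\MN$. Finally, set
\[
\cC:=CP_{KMS}\cap\HSp\ ,\qquad
\fK:=\{V\in\MN\ :\ V\rho=\rho V^*\}\ ,\qquad
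\fK_0:=\{V\in\fK\ :\ \tr[V]=0\}\ .
\]
In terms of the modular operator $\Delta A=\sigma A\sigma^{-1}$, the condition defining
$\fK$ reads $\Delta^{-1/2}V=V^*$.

\subsection{The theorem considered}

For $\Psi\in CP_{KMS}$ define
\begin{equation}\label{Ldef}
\cL_\Psi(A):=G^*A+AG+\Psi(A)\ ,\qquad G:=H+iK\ ,\qquad H:=-\tfrac12\Psi(\one)\ ,
\end{equation}
where
\begin{equation}\label{Kdef}
K:=\frac1i\int_0^\infty e^{-t\rho}(\rho H-H\rho)e^{-t\rho}\,{\rm d}t\ .
\end{equation}
Our subject is the following result of Amorim and Carlen
\cite[Theorems 1.9 and 4.4]{AC21}.

\begin{thm}\label{main}
{\it (i)} The correspondence $\Psi\mapsto\cL_\Psi$ is a bijection from $\cC$ onto
$QMS_{KMS}$.

\smallskip
\noindent{\it (ii)} For $\Psi_1,\Psi_2\in\cC$, we have
$\cL_{\Psi_1}-\cL_{\Psi_2}\in QMS$ if and only if $\Psi_1-\Psi_2\in CP$.

\smallskip
\noindent{\it (iii)} The extremal elements of $QMS_{KMS}$ are exactly the generators
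$\cL_\Psi$ with $\Psi(A)=V^*AV$, where $V\in\fK$ is not a multiple of $\one$. One may
always take $V\in\fK_0$.
\end{thm}

\begin{remark}
The arXiv text of \cite{AC21}, whose numbering we use, omits the minus sign in $H$. That
sign is forced by $\cL_\Psi(\one)=0$. Multiples of $\one$ are left out in {\it (iii)} only
because they give $\cL_\Psi=0$.
\end{remark}

Lindblad \cite{Lin76} and Gorini, Kossakowski and Sudarshan \cite{GKS76} proved that every
$\cL\in QMS$ can be written as $\cL(A)=G^*A+AG+\sum_jV_j^*AV_j$; we call this the LGKS
form. Fagnola and Umanit\`a \cite{FU07,FU10} characterized KMS self-adjointness by comparing
LGKS forms of $\cL$ and of its adjoint. Amorim and Carlen also start from the LGKS form.
They use the invariance of $\HS$ and $\HSp$ under the KMS adjoint to treat the two
components of $\cL$ separately. The first component is handled by determining how far it
fixes $G$. The second is handled through its characteristic matrix in an eigenbasis of
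$\Delta$, which is rescaled and then diagonalized together with an anti-unitary operator.
A Lyapunov equation then gives $K$. Ding, Li and Lin \cite[Section 2]{DLL24} give a later
account along the same lines, motivated by the Gibbs sampler of Chen, Kastoryano and
Gily\'en \cite{CKG23}. Vernooij and Wirth \cite{VW23,VW26} connect these results with
derivations and Dirichlet forms on von Neumann algebras.

The proofs in \cite{FU07,FU10,AC21,DLL24} thus put the generator in a normal form first, and
then work out what the symmetry says about data that are not unique. We reverse the order.
Each $e^{t\cL}$ is completely positive and KMS self-adjoint, and taking real and imaginary
parts gives it Kraus operators in $\fK$. When their traces are split off, the difference
quotient $t^{-1}(e^{t\cL}-I)$ already has the form claimed for $\cL$, and this form survives
the limit $t\to0$. This one step replaces the LGKS theorem, the invariance of the two
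subspaces, and the uniqueness statements for $G$ and for the $V_j$. No eigenbasis of
$\Delta$ and no anti-unitary operator appears.

The individual devices are not new. Real and imaginary parts of Kraus operators are the
standard tool for self-dual maps when $\sigma=\one/N$; see \cite{W12} and
\cite[Section 4]{OP12}. The same identity is applied to GNS self-adjoint maps in
\cite[Section 5]{AC21} and in \cite{DLL24}. Separating the scalar and traceless parts of a
difference quotient goes back to \cite{GKS76}, and \eqref{euler} below is the familiar
short-time Kraus approximation. Lemma~\ref{choi} is Choi's argument \cite{Choi75}, and the
computations in Lemmas~\ref{perp} and~\ref{lyap} are from \cite{AC21}. Our contribution is
the arrangement that makes the rest of the earlier proofs unnecessary.

Sections 2 and 3 prove Theorem~\ref{main}, including all of these lemmas, from the
definitions. An appendix, which is not needed for that purpose, recovers the other four
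theorems stated in the introduction of \cite{AC21}.

\section{Background material}

For $V,W,G\in\MN$ define the maps
\[
\Gamma_{V,W}(A):=V^*AW\ ,\qquad \Gamma_V:=\Gamma_{V,V}\ ,\qquad
D_G:=\Gamma_{G,\one}+\Gamma_{\one,G}\ ,
\]
so that \eqref{Ldef} reads $\cL_\Psi=D_G+\Psi$. The {\em Choi matrix}
$J(\Phi):=\sum_{i,j}\Phi(E_{i,j})\otimes E_{i,j}$ depends linearly and injectively on the map
$\Phi$, and
\begin{equation}\label{rankone}
J(\Gamma_{V,W})=|\widehat V\rangle\langle\widehat W|\ ,\qquad\text{where}\quad
\widehat V:=\sum_{i}V^*e_i\otimes e_i\ .
\end{equation}
Every vector in $\C^N\otimes\C^N$ equals $\widehat V$ for exactly one $V$.

\begin{lm}[Kraus \cite{K71}, Choi \cite{Choi75}]\label{choi}
A map $\Phi$ is in $CP$ if and only if $J(\Phi)\geq0$, and if and only if it is a finite sum
of maps $\Gamma_V$. For $V\neq0$, the map $\Gamma_V$ is extremal in $CP$.
\end{lm}

\begin{proof}
If $\Phi\in CP$, then
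$J(\Phi)=(\Phi\otimes I)(|\widehat\one\rangle\langle\widehat\one|)\geq0$. If $J(\Phi)\geq0$,
the spectral theorem and \eqref{rankone} make $\Phi$ a sum of maps $\Gamma_V$, and such sums
are in $CP$. Finally, a matrix $X$ with $0\leq X\leq|\widehat V\rangle\langle\widehat V|$
annihilates the vectors orthogonal to $\widehat V$, so it is a non-negative multiple of
$|\widehat V\rangle\langle\widehat V|$.
\end{proof}

\begin{lm}\label{perp}
If $\tr[V]=0$, then $\Gamma_V\in\HSp$.
\end{lm}

\begin{proof}
Since $\sum_{i,j}E_{j,i}ZE_{i,j}=\tr[Z]\one$, the inner product of $\Gamma_V$ with the map
$A\mapsto XAY$ is $N^{-2}\tr[VX]\tr[V^*Y]$. This vanishes when $X=\one$ or $Y=\one$.
\end{proof}

\section{KMS self-adjointness}

\subsection{$CP_{KMS}$}

A matrix $V$ lies in $\fK$ exactly when $V\rho$ is self-adjoint. Hence $\fK$ is a real vector
space containing $\one$, and $\MN=\fK\oplus i\fK$. Each $V\in\fK$ is similar to $V^*$, so its
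trace is real, and $\fK=\fK_0\oplus\R\one$. Moreover,
\begin{equation}\label{sa}
\Gamma_{V,W}\ \text{is KMS self-adjoint for all}\ V,W\in\fK\ ,
\end{equation}
because
$\tr[B^*\rho V^*AW\rho]=\tr[B^*V\rho A\rho W^*]=\tr[(V^*BW)^*\rho A\rho]$.

Put $\cD:=\{D_G\ :\ G\in\fK\}$. This is a real subspace of $\HS$ that contains
$I=\frac12D_{\one}$.

\begin{lm}\label{key}
Every $\Phi\in CP_{KMS}$ is a finite sum of maps $\Gamma_V$ with $V\in\fK$. Consequently
\begin{equation}\label{split}
\Phi=D+\sum_j\Gamma_{V_j}\qquad\text{with}\quad D\in\cD\quad\text{and}\quad V_j\in\fK_0\ ,
\end{equation}
and each $\Gamma_{V_j}$ belongs to $\cC$.
\end{lm}

\begin{proof}
By Lemma~\ref{choi}, $\Phi=\sum_j\Gamma_{X_j+iY_j}$ with $X_j,Y_j\in\fK$. Expanding,
\[
\Phi-\sum_j(\Gamma_{X_j}+\Gamma_{Y_j})=i\sum_j(\Gamma_{X_j,Y_j}-\Gamma_{Y_j,X_j})\ .
\]
By \eqref{sa}, the left side is KMS self-adjoint and the right side is KMS skew-adjoint. So
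both vanish, which is the first claim. Now \eqref{split} follows from
$\fK=\fK_0\oplus\R\one$ and the identity
\begin{equation}\label{square}
\Gamma_{V+c\one}=c^2I+cD_V+\Gamma_V\ ,\qquad c\in\R\ .
\end{equation}
For any $V\in\fK_0$, we have $\Gamma_V\in\cC$ by \eqref{sa} and Lemma~\ref{perp}.
\end{proof}

\subsection{$QMS_{KMS}$}

An element of $\fK$ is determined by its self-adjoint part, which may be prescribed freely:

\begin{lm}\label{lyap}
For each self-adjoint $H$ there is exactly one self-adjoint $K$ with $H+iK\in\fK$, and it is
given by \eqref{Kdef}.
\end{lm}

\begin{proof}
The condition $(H+iK)\rho=\rho(H-iK)$ says that $\Lambda(K)=\frac1i(\rho H-H\rho)$, where
$\Lambda(X):=\rho X+X\rho$. The map $\Lambda$ is positive definite for the Hilbert--Schmidt
inner product, so it has the inverse $\int_0^\infty e^{-t\Lambda}\,{\rm d}t$. Since
$e^{-t\Lambda}(X)=e^{-t\rho}Xe^{-t\rho}$, the unique solution is \eqref{Kdef}. It is
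self-adjoint because $\frac1i(\rho H-H\rho)$ is.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $P$ be the orthogonal projection of $\widehat{\mathfrak{H}}$ onto $\HSp$.

\smallskip
\noindent{\it (i)} Let $\cL\in QMS_{KMS}$. For $t>0$ we have $e^{t\cL}\in CP_{KMS}$. By
Lemma~\ref{key}, and since $I\in\cD$,
\[
t^{-1}(e^{t\cL}-I)\in\cD+\cC\ .
\]
The closed sets $\cD$ and $\cC$ lie in the orthogonal subspaces $\HS$ and $\HSp$, so their
sum is closed. Letting $t\to0$ gives $\cL=D_G+\Psi$ with $G\in\fK$ and $\Psi\in\cC$. The
equation $\cL(\one)=0$ says that the self-adjoint part of $G$ is $-\frac12\Psi(\one)$. By
Lemma~\ref{lyap}, $\cL=\cL_\Psi$.

Conversely, take any $\Psi\in CP_{KMS}$. Then $\cL_\Psi(\one)=2H+\Psi(\one)=0$. By
Lemma~\ref{lyap}, $G\in\fK$, so $\cL_\Psi$ is KMS self-adjoint by \eqref{sa}. For $h\geq0$,
the map
\begin{equation}\label{euler}
\Theta_h:=\Gamma_{\one+hG}+h\Psi=I+h\cL_\Psi+h^2\Gamma_G
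\end{equation}
is in $CP$, and hence so is $e^{t\cL_\Psi}=\lim_{n\to\infty}(\Theta_{t/n})^n$ for $t\geq0$.
Thus $\cL_\Psi\in QMS_{KMS}$.

Finally, $P\cL_\Psi=\Psi$ for $\Psi\in\cC$. The correspondence is therefore a bijection from
$\cC$ onto $QMS_{KMS}$, and its inverse is the restriction of the linear operator $P$.

\smallskip
\noindent{\it (ii)} If $\cL_{\Psi_1}-\cL_{\Psi_2}$ is in $QMS$, it is in $QMS_{KMS}$, and
applying $P$ gives $\Psi_1-\Psi_2\in\cC$. If $\Psi_1-\Psi_2$ is in $CP$, it is in $\cC$, and
$\cL_{\Psi_1}-\cL_{\Psi_2}=\cL_{\Psi_1-\Psi_2}\in QMS$ because \eqref{Ldef} and \eqref{Kdef}
are real linear in $\Psi$.

\smallskip
\noindent{\it (iii)} The bijection is additive and positively homogeneous, so it matches the
extremal elements of the two cones. If $\Phi\in\cC$, applying $P$ to \eqref{split} gives
$\Phi=\sum_j\Gamma_{V_j}$ with all terms in $\cC$. Hence an extremal element of $\cC$ has the
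form $\Gamma_V$ with $0\neq V\in\fK_0$. Conversely, such a $\Gamma_V$ lies in $\cC$ and is
extremal even in $CP$, by Lemma~\ref{choi}. Lastly, adding a real multiple of $\one$ to
$V\in\fK_0$ does not change the generator: by \eqref{square}, the elements
$\cL_{\Gamma_{V+c\one}}$ and $\cL_{\Gamma_V}$ of $QMS_{KMS}$ have the same image under $P$,
so they are equal.
\end{proof}

\section{Appendix}

Parts {\it (i)--(iii)} of the next theorem are \cite[Theorems 1.3--1.5]{AC21}. Parts
{\it (ii)} and {\it (iii)} are the KMS versions of results of Arveson \cite{Arv69} and Choi
\cite{Choi75}, and their proofs follow the usual pattern. Given $V_1,\dots,V_M\in\fK$ and a
complex $M\times M$ matrix $T$, write
\[
\Phi_T:=\sum_{i,j=1}^MT_{i,j}\Gamma_{V_i,V_j}\ .
\]
Since $\MN=\fK\oplus i\fK$, linear independence in $\fK$ means the same over $\R$ and over
$\C$.

\begin{thm}\label{cp}
{\it (i)} The extremal elements of $CP_{KMS}$ are the maps $\Gamma_V$ with
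$0\neq V\in\fK$. Every $\Phi\in CP_{KMS}$ equals $\sum_{j=1}^M\Gamma_{V_j}$ for some linearly
independent $V_1,\dots,V_M\in\fK$; in particular, $M\leq N^2$.

\smallskip
\noindent{\it (ii)} Fix such a representation of $\Phi$, and let $\Psi\in CP_{KMS}$. Then
$\Phi-\Psi\in CP$ if and only if $\Psi=\Phi_T$ for a real matrix $T$ with $0\leq T\leq\one$.

\smallskip
\noindent{\it (iii)} If also $\Phi(\one)=\one$, then $\Phi$ is an extreme point of the set of
unital maps in $CP_{KMS}$ if and only if the matrices $V_i^*V_j+V_j^*V_i$, $i\leq j$, are
linearly independent over $\R$.
\end{thm}

\begin{proof}
Let $V_1,\dots,V_M\in\fK$ be linearly independent. By \eqref{rankone}, $J(\Phi_T)=BTB^*$,
where $B$ is the injective matrix with columns $\widehat V_1,\dots,\widehat V_M$. Thus
$\Phi_T$ determines $T$, and $\Phi_T\in CP$ if and only if $T\geq0$. By \eqref{sa}, the KMS
adjoint of $\Phi_T$ is $\Phi_{\overline T}$, so $\Phi_T$ is KMS self-adjoint if and only if
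$T$ is real.

\smallskip
\noindent{\it (i)} The first claim follows from \eqref{sa} and Lemmas~\ref{choi}
and~\ref{key}. For the second, let $V_1,\dots,V_{N^2}$ be a basis of $\fK$. For
$x\in\R^{N^2}$ we have $\Phi_{|x\rangle\langle x|}=\Gamma_{\sum_jx_jV_j}$. By
Lemma~\ref{key}, then, $\Phi=\Phi_T$ for a real $T\geq0$. Now write $T$ as a sum of terms
$|x\rangle\langle x|$ with non-zero, mutually orthogonal real vectors $x$.

\smallskip
\noindent{\it (ii)} Here $\Phi=\Phi_{\one}$. If $\Phi-\Psi\in CP$, then
$0\leq J(\Psi)\leq BB^*$, so $J(\Psi)$ is supported on the range of $B$ and equals $BTB^*$ for
some $T$. Thus $\Psi=\Phi_T$ and $\Phi-\Psi=\Phi_{\one-T}$. By the first paragraph, $T$ is
real and $0\leq T\leq\one$. The same paragraph gives the converse.

\smallskip
\noindent{\it (iii)} Suppose that $\Phi$ is the midpoint of two distinct unital maps
$\Psi_\pm\in CP_{KMS}$. By {\it (ii)}, applied to $\frac12\Psi_+$, we have
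$\Psi_\pm=\Phi_{\one\pm S}$ for a real symmetric $S\neq0$, and $\Phi_S(\one)=0$. Conversely,
any such $S$, scaled so that $\|S\|\leq1$, gives two such maps. Since
\[
\Phi_S(\one)=\tfrac12\sum_{i,j=1}^MS_{i,j}(V_i^*V_j+V_j^*V_i)\ ,
\]
such an $S$ exists exactly when the stated matrices are linearly dependent over $\R$.
\end{proof}

\begin{remark}
If $V_1,\dots,V_{N^2-1}$ is a basis of $\fK_0$, the argument for {\it (i)} shows that
$T\mapsto\Phi_T$ carries the real positive semidefinite matrices bijectively onto $\cC$.
Hence, whatever $\sigma$ is, $QMS_{KMS}$ is linearly isomorphic to the cone of real positive
semidefinite matrices of size $N^2-1$.
\end{remark}

The last result contains \cite[Theorem 1.6]{AC21}, which concerns a particular family of
inner products.

\begin{thm}
If $\cL$ and $-\cL$ both belong to $QMS$, and $\cL$ is self-adjoint for some inner product on
$\MN$, then $\cL=0$.
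\end{thm}

\begin{proof}
For every real $t$, the matrix $J(e^{t\cL})$ is positive semidefinite with trace
$\tr[e^{t\cL}(\one)]=N$. Hence $\{e^{t\cL}\}_{t\in\R}$ is bounded, and $\cL$ has no non-zero
real eigenvalue. Being self-adjoint, $\cL$ is zero.
\end{proof}

\end{document}
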